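\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\M}{\mathsf{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dbar}{\bar{\mathsf{d}}_{\mathsf{m}}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\mathbf{d}}
\newcommand{\Dif}{\mathrm{D}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\dm}{\diff\mathsf{m}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\paragraph}[1]{\medskip\emph{#1}.\quad}

\numberwithin{equation}{section}
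\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of the integral Varadhan formula]
{A short proof of the integral Varadhan formula\\ for non-linear heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integral Varadhan formula of Ohta and Suzuki
for non-linear heat flow on Finsler manifolds.
The lower estimate, which is the difficult half, comes from one differential inequality,
applied twice, and one weak limit.
No linearised semigroup, Tauberian theorem or maximal function is needed.
The measure may be infinite, and the bounds on uniform convexity and smoothness
are relaxed to finite reversibility.
The same argument proves the whole formula on metric measure spaces,
where the lower estimate had been left open.
\end{abstract}

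\maketitle

\section{Introduction}

\paragraph{Aim}
Ohta and Suzuki \cite{OSu} discovered that the short-time behaviour of the non-linear heat flow
of a Finsler manifold determines the distance between sets, just as in the linear theory.
Their upper estimate is a classical weighted $L^2$-computation,
whereas their lower estimate takes a long sequence of steps.
The purpose of this note is to replace those steps with a direct argument:
if too little heat passes between two sets, then we build from the heat flow
a function showing that the sets are far apart.

\paragraph{Background}
Varadhan's formula \cite{Var} says that the kernel of $\partial_t u=\frac12\Delta u$
on a complete Riemannian manifold satisfies $t\log p_t(x,y)\to-\dd(x,y)^2/2$ as $t\downarrow0$.
Norris \cite{Nor} extended it to Lipschitz manifolds.
For a heat semigroup $(\TT_t)_{t\ge0}$ on $L^2(\m)$ that may have no kernel, one studies instead
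\[ \PP_t(A,B):=\int_A \TT_t\one_B \dm . \]
The corresponding integral formula for strongly local Dirichlet forms is due to
Ram\'irez \cite{Ram}, Hino--Ram\'irez \cite{HR} and Ariyoshi--Hino \cite{AH}.
See also \cite{ERS} for an approach using the wave equation,
and \cite{HM} for lower-order perturbations.

The lower estimate in \cite{OSu} follows the scheme of \cite{Ram,HR,AH}.
One constructs a maximal distance-like function from $B$,
and compares it with weak limits of time averages of truncations of $-t\log\TT_t\one_B$.
The first comparison loses a factor $2$, which is recovered with the help of the upper estimate.
A Tauberian theorem then removes the time average.
In the non-linear setting, this last step is carried out in \cite{OSu}
by means of a linearised heat semigroup.

\paragraph{Main results}
Let $(\M,F)$ be a Finsler manifold with a measure $\m$ and a possibly asymmetric distance $\dd$
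(see Section~\ref{sec:P} for the notation).
Throughout, $A$ and $B$ are measurable sets with $0<\m(A),\m(B)<\infty$, and $\log0:=-\infty$.
As in \cite{OSu}, put $\dd(A,B):=\inf_{x\in A,\,y\in B}\dd(x,y)$ and
\begin{align}
\LL&:=\{f\in H^1_{\loc}(\M)\cap L^\infty(\M): F^*(-\dif f)\le1\ \text{a.e.}\}, \label{eq:L}\\
\dbar(A,B)&:=\sup_{f\in\LL}\Bigl\{\essinf_A f-\esssup_B f\Bigr\}. \label{eq:dbar}
\end{align}

\begin{thm}\label{t:1}
Let $(\M,F)$ be a connected $C^\infty$-Finsler manifold with finite reversibility constant,
and let $\m$ be a positive $C^\infty$-measure on $\M$. Then
\begin{equation}\label{eq:main}
\lim_{t\downarrow0}t\log\PP_t(A,B)=-\frac12\dbar(A,B)^2 .
\end{equation}
If $A$ and $B$ are open, then the right-hand side equals $-\frac12\dd(A,B)^2$.
\end{thm}

This contains \cite[Theorem~1.1]{OSu}, where $\M$ is complete, $\m(\M)<\infty$,
and the uniform convexity and smoothness constants are finite.
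Indeed, the last assumption forces the reversibility constant to be finite
(see Subsection~\ref{ssc:F}).

The proof makes so little use of the manifold that it also gives the following result,
whose terms are defined in Section~\ref{sec:MM}.

\begin{thm}\label{t:2}
Let $(\X,\dd)$ be a complete separable metric space,
and let $\m$ be a Borel measure of full support that is finite on bounded sets.
Then \eqref{eq:main} holds for the heat flow of the Cheeger energy.
Moreover, $\dbar(A,B)\ge\dd(A,B)$, with equality for open sets
if the local Sobolev-to-Lipschitz property holds.
\end{thm}

In this setting, \cite[Theorem~1.2]{OSu} is the upper estimate in terms of $\dd(A,B)$,
for infinitesimally strictly convex spaces.
Removing that hypothesis and proving the lower estimate are posed as open problems in
\cite[Remark~4.4 and \S5.6]{OSu}; Theorem~\ref{t:2} settles both.

Several of our ingredients are borrowed.
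The upper estimate is the Gaffney--Davies argument \cite{Gaf,Dav},
as in \cite[Theorem~2.8]{HR} and \cite[Proposition~4.1]{OSu}.
The energy bound for the logarithm of a solution goes back to Moser \cite{Mos},
and the passage to a Hamilton--Jacobi equation is standard in large deviations \cite{EI}.
The idea of producing an element of $\LL$ as a weak limit of time averages
is that of \cite{Ram,HR,AH,OSu}.
What differs is the function that we average.
We add a linear function of time to the logarithm,
which makes the limiting inequality homogeneous of degree one.
Such an inequality survives any non-decreasing relabelling of the values,
a principle familiar from the level set method \cite{CGG,ES},
so we can replace the logarithm with a smoothed indicator of one of its superlevel sets.
Averaging this indicator gives the sharp constant at once,
and no Tauberian step remains to be done.

\paragraph{The structure of the paper}
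Section~\ref{sec:P} collects the standard facts we need.
The two halves of Theorem~\ref{t:1} are proved, independently of each other,
in Sections~\ref{sec:U} and~\ref{sec:L}.
Section~\ref{sec:MM} is needed only for Theorem~\ref{t:2}.

\section{Preliminaries}\label{sec:P}

\subsection{Finsler manifolds}\label{ssc:F}

A general reference is \cite{Oht}.
The distance $\dd(x,y)$ is the infimum of $\int_0^1F(\dot\eta)\diff r$
over piecewise $C^1$-curves $\eta$ from $x$ to $y$.
The dual norm $F^*(\alpha):=\sup_{F(v)\le1}\alpha(v)$ is continuous on $T^*\M$,
is convex and positively $1$-homogeneous on each fibre,
and is comparable to a Riemannian norm over each compact set.
We assume that the \emph{reversibility constant} $\Lambda_F:=\sup_{v\ne0}F(-v)/F(v)$ is finite;
then $F^*(-\alpha)\le\Lambda_FF^*(\alpha)$.
The uniform convexity constant is $\mathsf C_F:=\sup_{v,w\neq0}F(w)^2/g_v(w,w)$,
where $g_v$ is the fibrewise Hessian of $F^2/2$ at $v$.
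Since $g_v(v,v)=F(v)^2$, the choice $w=-v$ shows that $\Lambda_F^2\le\mathsf C_F$.

\paragraph{Gradient vectors}
The gradient $\nabla u$ is the Legendre transform of the differential $\dif u$.
All we use about it is that
\begin{equation}\label{eq:grad}
\dif u(\nabla u)=F^*(\dif u)^2,\qquad
\alpha(\nabla u)\le F^*(\alpha)F^*(\dif u)\quad\text{for every one-form }\alpha .
\end{equation}

\paragraph{Heat semigroup}
Put $\E(u):=\frac12\int_\M F^*(\dif u)^2\dm$, and let $H^1_0(\M)$ be the completion of $C_c^\infty(\M)$
for the norm $(\|u\|_{L^2}^2+\E(u)+\E(-u))^{1/2}$.
It is separable and reflexive, and contains every compactly supported function in $H^1_{\loc}(\M)$.
The heat semigroup $(\TT_t)_{t\ge0}$ is the gradient flow in $L^2(\M)$ of the convex,
lower semi-continuous functional equal to $\E/2$ on $H^1_0(\M)$ and to $\infty$ elsewhere.
We write $u_t:=\TT_t\one_B$ from now on.
The construction of the flow gives the following
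(see \cite[Chapitre~III]{Bre}, and \cite{OSt}, \cite[\S13.2]{Oht} for the Finsler case).
\begin{itemize}
\item[(H1)] The curve $t\mapsto u_t\in L^2(\M)$ is continuous on $[0,\infty)$
and locally Lipschitz on $(0,\infty)$.
For $t>0$ we have $u_t\in H^1_0(\M)$, and $\E(u_t)$ is continuous in $t$.
\item[(H2)] For a.e.\ $t>0$ and all $\psi\in H^1_0(\M)$,
\begin{equation}\label{eq:heat}
\int_\M\psi\,\partial_tu_t\dm=-\frac12\int_\M\dif\psi(\nabla u_t)\dm .
\end{equation}
\end{itemize}
By (H1), $t\mapsto u_t\in H^1_0(\M)$ is weakly continuous on $(0,\infty)$, hence measurable.
If $\psi_t$ is either $\max\{u_t-1,0\}$ or $\min\{u_t,0\}$, then $\psi_0=0$ and
$\frac{\diff}{\diff t}\|\psi_t\|_{L^2}^2=-\int_\M\dif\psi_t(\nabla u_t)\dm\le0$.
Thus $0\le u_t\le1$.

\subsection{Distances between sets}

The second assertion of Theorem~\ref{t:1} follows from the first and the next well-known fact.

\begin{lem}\label{l:dist}
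We have $\dbar(A,B)\ge\dd(A,B)$, with equality if $A$ and $B$ are open.
\end{lem}

\begin{proof}
The function $f(x):=\min\{\inf_{y\in B}\dd(x,y),\,\dd(A,B)\}$ satisfies
\begin{equation}\label{eq:lip}
f(x)-f(y)\le\dd(x,y)\quad\text{for all }x,y\in\M .
\end{equation}
Hence it is locally Lipschitz and belongs to $\LL$.
It equals $\dd(A,B)$ on $A$ and $0$ on $B$, which gives the inequality.

Conversely, let $f\in\LL$.
In a chart, $f$ has locally bounded weak derivatives,
so its mollifications $f_\varepsilon$ converge locally uniformly to a continuous version of $f$.
Jensen's inequality and the continuity of $F^*$ give $F^*(-\dif f_\varepsilon)\le1+o(1)$ locally uniformly.
Therefore $f(\eta(0))-f(\eta(1))\le\int_0^1F(\dot\eta)\diff r$ for every piecewise $C^1$-curve $\eta$ in a chart,
and by subdivision for every such curve in $\M$.
This is \eqref{eq:lip}.
If $A$ and $B$ are open, then by continuity
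$\essinf_Af-\esssup_Bf\le f(x)-f(y)\le\dd(x,y)$ for all $x\in A$ and $y\in B$.
\end{proof}

\section{Upper estimate}\label{sec:U}

\begin{prop}\label{p:U}
For every $t>0$,
\[ \PP_t(A,B)\le\sqrt{\m(A)\m(B)}\,\exp\biggl(-\frac{\dbar(A,B)^2}{2t}\biggr). \]
\end{prop}

\begin{proof}
Take $f\in\LL$ with $\esssup_Bf=0$ and $a:=\essinf_Af\ge0$, and let $\lambda\ge0$.
The function $e^{2\lambda f}$ and its differential are bounded,
so multiplication by it is continuous for the norm of $H^1_0(\M)$ and preserves this space.
We may thus use $\psi=e^{2\lambda f}u_t$ in \eqref{eq:heat}.
By \eqref{eq:grad}, the function $\xi(t):=\int_\M e^{2\lambda f}u_t^2\dm$ satisfies, for a.e.\ $t$,
\begin{align*}
\xi'(t)&=\int_\M e^{2\lambda f}\bigl\{2\lambda u_t\,(-\dif f)(\nabla u_t)-F^*(\dif u_t)^2\bigr\}\dm\\
&\le\int_\M e^{2\lambda f}\bigl\{2\lambda u_tF^*(\dif u_t)-F^*(\dif u_t)^2\bigr\}\dm
\le\lambda^2\xi(t).
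\end{align*}
Hence $\xi(t)\le e^{\lambda^2t}\xi(0)\le e^{\lambda^2t}\m(B)$, and the Cauchy--Schwarz inequality yields
\[ \PP_t(A,B)\le e^{-\lambda a}\int_Ae^{\lambda f}u_t\dm
\le\sqrt{\m(A)\m(B)}\,e^{\lambda^2t/2-\lambda a}. \]
Choose $\lambda=a/t$, and note that the supremum of the admissible values of $a$ is $\dbar(A,B)$.
\end{proof}

\section{Lower estimate}\label{sec:L}

\subsection{Outline of the proof}\label{ssc:outline}

We shall prove the lower estimate in contrapositive form.

\begin{prop}\label{p:L}
Let $0<c<b$, and suppose that $\PP_\tau(A,B)\le e^{-b^2/(2\tau)}$
for all $\tau$ in some sequence tending to $0$.
Then there is $f\in H^1_{\loc}(\M)$ such that
\[ \one_B\le f\le\one_{\M\setminus A}\quad\text{and}\quad cF^*(\dif f)\le1\quad\text{a.e.} \]
In particular, $\dbar(A,B)\ge c$.
\end{prop}

The last assertion holds because $-cf$ belongs to $\LL$ and equals $0$ on $A$ and $-c$ on $B$.
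Now, if $\liminf_{t\downarrow0}t\log\PP_t(A,B)<-\dbar(A,B)^2/2$,
then the hypothesis is satisfied for some $b>c>\dbar(A,B)$, a contradiction.
So Propositions~\ref{p:U} and~\ref{p:L} together prove \eqref{eq:main}.

In the rest of this section, $\tau\in(0,1]$ runs through the given sequence.
Set $\delta:=e^{-b^2/(2\tau)}$ and $\kappa:=(b^2-c^2)/2>0$, and define
\[ q_s:=\tau\log\Bigl(1+\frac{u_{\tau s}}{\delta}\Bigr)-\frac{c^2}{2}(1-s)\quad(0\le s\le1),
\qquad g_s:=F^*(\dif q_s)\quad(0<s\le1). \]
The dependence on $\tau$ is suppressed.
From $0\le u_t\le1$, $u_0=\one_B$ and $\log(1+r)\le r$, we obtain
\begin{gather}
-\frac{c^2}{2}\le q_s\le\frac{b^2}{2}+1, \label{eq:bdd}\\
q_0\ge\kappa\ \text{ on }B,\qquad q_1\ge0,\qquad
\int_Aq_1\dm\le\frac{\tau}{\delta}\PP_\tau(A,B)\le\tau. \label{eq:ends}
\end{gather}

Here is the formal computation that guides the proof.
The heat equation becomes
\[ \partial_sq_s=\frac\tau2\Delta q_s+\frac12(g_s^2+c^2)\ge\frac\tau2\Delta q_s+cF^*(\dif q_s). \]
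Let us neglect the terms of order $\tau$.
Then $h_s=\theta(q_s)$ satisfies $\partial_sh_s\ge cF^*(\dif h_s)$ for any non-decreasing $\theta$.
If $\theta$ rises from $0$ to $1$ on $[0,\kappa]$, then $h_0=1$ on $B$ and $h_1=0$ on $A$.
As $h_s$ is non-decreasing in $s$, these values are the same at all times.
Thus $f=\int_0^1h_s\diff s$ is $1$ on $B$ and $0$ on $A$, and $cF^*(\dif f)\le h_1-h_0\le1$.
The next two subsections make this rigorous.

\subsection{Uniform bounds}

\begin{lem}\label{l:key}
Let $\theta\in C^\infty(\R)$ be non-decreasing and let $\rho\in C_c^\infty(\M)$ be nonnegative.
Then $s\mapsto\int_\M\rho\,\theta(q_s)\dm$ is continuous on $[0,1]$, locally Lipschitz on $(0,1]$,
and for a.e.\ $s$ we have
\begin{equation}\label{eq:key}
\begin{split}
\frac{\diff}{\diff s}\int_\M\rho\,\theta(q_s)\dm
&\ge\frac12\int_\M\rho\,\theta'(q_s)(g_s^2+c^2)\dm\\
&\quad-\frac\tau2\int_\M\bigl\{\rho\,\theta''(q_s)g_s^2+\theta'(q_s)F^*(\dif\rho)g_s\bigr\}\dm .
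\end{split}
\end{equation}
\end{lem}

\begin{proof}
Write $t=\tau s$ and $w:=\tau/(u_t+\delta)>0$, so that
\[ \dif q_s=w\,\dif u_t,\qquad g_s=wF^*(\dif u_t),\qquad \tau\,\dif w=-w^2\,\dif u_t . \]
Since $\theta(q_s)$ is a smooth function of $(s,u_t)\in[0,1]^2$,
(H1) gives the asserted regularity and, for a.e.\ $s$,
\[ \frac{\diff}{\diff s}\int_\M\rho\,\theta(q_s)\dm
=\int_\M\psi\,\partial_tu_t\dm+\frac{c^2}{2}\int_\M\rho\,\theta'(q_s)\dm,
\qquad \psi:=\tau w\rho\,\theta'(q_s). \]
The function $\psi$ belongs to $H^1_0(\M)$, and
\[ \dif\psi=\rho\bigl\{\tau\theta''(q_s)-\theta'(q_s)\bigr\}w^2\,\dif u_t+\tau\theta'(q_s)w\,\dif\rho . \]
By \eqref{eq:grad} and $\theta'\ge0$, it follows that
\[ \dif\psi(\nabla u_t)\le\rho\bigl\{\tau\theta''(q_s)-\theta'(q_s)\bigr\}g_s^2
+\tau\theta'(q_s)F^*(\dif\rho)g_s . \]
Inserting this into \eqref{eq:heat} proves \eqref{eq:key}.
\end{proof}

The first application of \eqref{eq:key} is an energy bound.

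\begin{lem}\label{l:energy}
For every compact set $K\subset\M$, we have $\sup_\tau\int_0^1\int_Kg_s^2\dm\diff s<\infty$.
\end{lem}

\begin{proof}
Take $\theta(r)=r$ and $\rho=\phi^2$, where $0\le\phi\in C_c^\infty(\M)$ and $\phi=1$ on $K$.
Since $\tau\le1$,
\[ \frac\tau2F^*(\dif\rho)g_s=\tau\phi F^*(\dif\phi)g_s\le\frac14\phi^2g_s^2+F^*(\dif\phi)^2 . \]
Integrating \eqref{eq:key} over $[\varepsilon,1]$, using \eqref{eq:bdd} and letting $\varepsilon\downarrow0$, we find
\[ \frac14\int_0^1\int_\M\phi^2g_s^2\dm\diff s
\le(b^2+1)\int_\M\phi^2\dm+\int_\M F^*(\dif\phi)^2\dm . \qedhere \]
\end{proof}

\subsection{The limit function}

The second application of \eqref{eq:key} produces $f$.

\begin{proof}[Proof of Proposition~\textnormal{\ref{p:L}}]
Fix a non-decreasing $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[\kappa,\infty)$,
and put $h_s:=\theta(q_s)\in[0,1]$.
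Then $F^*(\dif h_s)=\theta'(q_s)g_s$, and \eqref{eq:ends} shows that
\begin{equation}\label{eq:hends}
h_0\ge\one_B,\qquad\int_Ah_1\dm\le\|\theta'\|_\infty\,\tau .
\end{equation}
Let $0\le\rho\in C_c^\infty(\M)$.
Below, $C$ denotes constants that may depend on $\rho$, but not on $\tau$ or the time variables.
We integrate \eqref{eq:key}, using $g_s^2+c^2\ge2cg_s$ in the first term on the right
and Lemma~\ref{l:energy} in the second.
This gives
\begin{equation}\label{eq:front}
0\le c\int_{s_1}^{s_2}\int_\M\rho F^*(\dif h_s)\dm\diff s
\le\int_\M\rho\,(h_{s_2}-h_{s_1})\dm+C\tau
\end{equation}
for all $0\le s_1\le s_2\le1$.
Define
\[ f_\tau:=\int_0^1h_s\diff s,\qquad G_\tau:=\int_0^1F^*(\dif h_s)\diff s . \]
Taking $(s_1,s_2)=(0,1)$ in \eqref{eq:front}, we get
\begin{equation}\label{eq:slope}
c\int_\M\rho\,G_\tau\dm\le\int_\M\rho\dm+C\tau .
\end{equation}
Taking $(s_1,s_2)=(0,s)$ and $(s,1)$, averaging over $s$ and using \eqref{eq:hends}, we get
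\begin{equation}\label{eq:values}
\int_B\rho\dm-C\tau\le\int_\M\rho f_\tau\dm\le\int_{\M\setminus A}\rho\dm+C\tau .
\end{equation}

By Lemma~\ref{l:energy}, $(G_\tau)$ is bounded in $L^2_{\loc}(\M)$.
Moreover, $0\le f_\tau\le1$ and $\dif f_\tau=\int_0^1\dif h_s\diff s$,
so $F^*(\dif f_\tau)\le G_\tau$ by Jensen's inequality.
Along a subsequence, therefore, $f_\tau\to f$ weakly in $H^1_{\loc}(\M)$
and $G_\tau\to G$ weakly in $L^2_{\loc}(\M)$.
The inequality $F^*(\dif f)\le G$ is a closed convex condition on the pair $(f,G)$,
so it holds in the limit.
Finally, let $\tau\to0$ in \eqref{eq:slope} and \eqref{eq:values}.
As $\rho\ge0$ is arbitrary, we conclude that $cG\le1$ and $\one_B\le f\le\one_{\M\setminus A}$ a.e.
\end{proof}

This completes the proof of Theorem~\ref{t:1}.

\section{Nonsmooth case}\label{sec:MM}

\paragraph{Setting}
Let $(\X,\dd,\m)$ be as in Theorem~\ref{t:2}.
We recall some notions from \cite{AGS,Gig}.
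A \emph{test plan} is a Borel probability measure $\pi$ on $C([0,1],\X)$
whose time marginals are bounded by a fixed multiple of $\m$,
and such that $\iint_0^1|\dot\gamma_r|^2\diff r\diff\pi<\infty$.
Let $\W$ be the set of pairs $(f,G)\in L^2(\X)\times L^2(\X)$ with $G\ge0$ and
\[ \int|f(\gamma_1)-f(\gamma_0)|\diff\pi\le\iint_0^1G(\gamma_r)|\dot\gamma_r|\diff r\diff\pi
\quad\text{for every test plan }\pi . \]
Both sides are continuous under $L^2$-convergence, so $\W$ is closed and convex.
The space $W^{1,2}(\X)$ consists of those $f$ for which $(f,G)\in\W$ for some $G$,
and $|\Dif f|$ is the a.e.\ smallest such $G$.
A function is in $W^{1,2}_{\loc}(\X)$ if it agrees on each ball with an element of $W^{1,2}(\X)$.
We define $\dbar(A,B)\in[0,\infty]$ by \eqref{eq:dbar} with
\[ \LL:=\{f\in W^{1,2}_{\loc}(\X)\cap L^\infty(\X):|\Dif f|\le1\ \text{a.e.}\}. \]
Bounded $1$-Lipschitz functions belong to $\LL$.
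The \emph{local Sobolev-to-Lipschitz property} is the converse statement,
that every element of $\LL$ has a $1$-Lipschitz version.

The \emph{Cheeger energy} is $\Ch(f):=\frac12\int_\X|\Dif f|^2\dm$ on $W^{1,2}(\X)$, and $\infty$ elsewhere.
It is convex, lower semi-continuous and densely defined on $L^2(\X)$,
and $(\TT_t)_{t\ge0}$ is the gradient flow of $\Ch/2$.
By \cite[Chapitre~III]{Bre}, (H1) holds with $W^{1,2}(\X)$ and $\Ch$ in place of $H^1_0(\M)$ and $\E$,
and $-2\partial_tu_t$ lies in the subdifferential $\partial^-\Ch(u_t)$ for a.e.\ $t>0$.

\paragraph{Differentials and gradients}
We use two facts from \cite[\S\S1.2, 2.2, 2.3]{Gig}.
First, there are a Banach $L^\infty(\X)$-module $L^2(T^*\X)$ with a pointwise norm $|\cdot|_*$
and a linear map $\dif:W^{1,2}(\X)\to L^2(T^*\X)$ with $|\dif f|_*=|\Dif f|$.
This map is local, and obeys the chain rule and, for bounded functions, the Leibniz rule.
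Second, every continuous linear functional on $L^2(T^*\X)$ has the form $\omega\mapsto\int_\X\omega(V)\dm$
with $V$ in the dual module $L^2(T\X)$.
Here $\omega(V)$ is $L^\infty(\X)$-linear in $\omega$, we have $|\omega(V)|\le|\omega|_*|V|$,
and the norm of the functional is $\|V\|:=\||V|\|_{L^2}$.

The next lemma supplies the gradient that we need.
It is contained in the description of $\partial^-\Ch$ by G\'orny and Maz\'on \cite{GM};
we include a direct proof.

\begin{lem}\label{l:V}
If $z\in\partial^-\Ch(u)$, then there is $V\in L^2(T\X)$ such that $|V|=|\Dif u|$, $\dif u(V)=|\Dif u|^2$ and
$\int_\X\psi z\dm=\int_\X\dif\psi(V)\dm$ for all $\psi\in W^{1,2}(\X)$.
\end{lem}

\begin{proof}
We have $\varepsilon\int_\X\psi z\dm\le\Ch(u+\varepsilon\psi)-\Ch(u)$
and $|\Dif(u+\varepsilon\psi)|\le|\Dif u|+\varepsilon|\Dif\psi|$ for $\varepsilon>0$.
Letting $\varepsilon\downarrow0$ gives $\int_\X\psi z\dm\le\|\dif u\|\|\dif\psi\|$.
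The first inequality with $\psi=\pm u$ and the $2$-homogeneity of $\Ch$
also give $\int_\X uz\dm=\|\dif u\|^2$.
By the Hahn--Banach theorem, the functional $\dif\psi\mapsto\int_\X\psi z\dm$
is represented by some $V$ with $\|V\|\le\|\dif u\|$.
Then
\[ \|\dif u\|^2=\int_\X\dif u(V)\dm\le\int_\X|\Dif u||V|\dm\le\|\dif u\|^2 , \]
and equality throughout forces the two pointwise identities.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{t:2}}]
For a.e.\ $t$, denote by $\nabla u_t$ any $V$ given by Lemma~\ref{l:V} for $u=u_t$ and $z=-2\partial_tu_t$.
Then \eqref{eq:grad} and \eqref{eq:heat} hold with $|\cdot|_*$ in place of $F^*$
and $W^{1,2}(\X)$ in place of $H^1_0(\M)$; in particular, $0\le u_t\le1$.
The dependence of $\nabla u_t$ on $t$ plays no role,
because we always eliminate it by \eqref{eq:grad} before integrating in time.
Now repeat Sections~\ref{sec:U} and~\ref{sec:L}, replacing compact sets with bounded sets
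and $C_c^\infty(\M)$ with the Lipschitz functions of bounded support.
The computations are unchanged, and only three points need a different justification.
Fix $x_0\in\X$ and put $\chi_k:=\min\{1,\max\{k-\dd(x_0,\cdot),0\}\}$.

(i) \emph{The test function in Proposition~\textnormal{\ref{p:U}}.}
By the Leibniz and chain rules, the pair $(\chi_ke^{2\lambda f}u_t,\,C(u_t+|\Dif u_t|))$ lies in $\W$
with $C$ independent of $k$.
As $\W$ is closed, $e^{2\lambda f}u_t\in W^{1,2}(\X)$.

(ii) \emph{Measurability in time.}
Let $t_j\to t>0$. By (H1), the $L^2$-norms of $|\Dif u_{t_j}|$ converge to that of $|\Dif u_t|$.
Since $\W$ is weakly closed, every weak limit point of $(|\Dif u_{t_j}|)_j$ dominates $|\Dif u_t|$.
Its norm is no larger, so it equals $|\Dif u_t|$, and the convergence is strong.
Hence $t\mapsto|\Dif u_t|\in L^2(\X)$ is continuous on $(0,\infty)$.

(iii) \emph{The limit in Proposition~\textnormal{\ref{p:L}}.}
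Choose a subsequence along which $f_\tau\to f$ and $G_\tau\to G$ weakly in $L^2$ on every ball.
For $s>0$, the pair $(\chi_kh_s,\,\chi_k|\Dif h_s|+|\Dif\chi_k|)$ lies in the closed convex set $\W$.
The same is then true of its average $(\chi_kf_\tau,\,\chi_kG_\tau+|\Dif\chi_k|)$ over $s$,
and of the weak limit $(\chi_kf,\,\chi_kG+|\Dif\chi_k|)$.
By locality, $f\in W^{1,2}_{\loc}(\X)$ and $|\Dif f|\le G$, which is what the proof requires.

This proves \eqref{eq:main}.
The comparison with $\dd(A,B)$ is obtained as in Lemma~\ref{l:dist},
with the local Sobolev-to-Lipschitz property in place of mollification.
\end{proof}

\paragraph{Further problems}
Our lower estimate rests on weak compactness and gives no rate of convergence in \eqref{eq:main}.
It would be interesting to find conditions on $A$ and $B$ that provide one.
It is also natural to look for a common extension of Theorems~\ref{t:1} and~\ref{t:2}
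to asymmetric metric measure spaces, for which one would need a counterpart
of the calculus used in this section.

\end{document}
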